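\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}

\title[A short construction of Hartree multisolitons]{A short construction of multisolitons with arbitrary masses for the gravitational Hartree equation in three dimensions}
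\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hartree equation, multisoliton, $m$-body problem}
\subjclass[2020]{Primary: 35B40. Secondary: 35Q55}

\begin{document}

\begin{abstract}
We give a short proof of Wu's theorem that hyperbolic, parabolic and hyperbolic-parabolic motions of the $m$-body problem are realized by multisolitons of the three-dimensional gravitational Hartree equation. The proof is one contraction argument around an explicit approximate solution. It rests on a quadratic form that is conserved by the flow linearized at a soliton and differs from the squared $L^2$ norm by a localized term. The three types of motion are treated together, and the solitons in a parabolic cluster no longer need to have equal masses.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A large system of bosons attracting each other by Newtonian gravity is described in the mean field limit by the Hartree equation
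\begin{equation}\label{eq hartree}
i\partial_t u+\Delta u-\phi_{|u|^2}u=0,\qquad u:\R\times\R^3\to\mathbb{C},
\end{equation}
where
\[
\phi_\rho=G*\rho,\qquad G(x)=-\frac{1}{4\pi|x|}.
\]
Data in $H^1$ give rise to unique global solutions \cite{Caz}. The flow preserves the $L^2$ norm and the Hamiltonian $\mathcal{H}(u)=\frac12\int|\nabla u|^2+\frac14\int\phi_{|u|^2}|u|^2$.

The ground state $Q$ is the positive radial $H^1$ solution of
\[
\Delta Q-\phi_{Q^2}Q=Q.
\]
Apart from well-posedness and textbook analysis, our proof uses only the following two facts.
\begin{enumerate}[label=(Q\arabic*)]
\item $Q$ minimizes $\mathcal{H}$ on $\{u\in H^1:\|u\|_{L^2}=\|Q\|_{L^2}\}$ \cite{Lieb}. It is smooth and decays exponentially (see \cite{MVS}), so by its equation it belongs to the Schwartz space $\Sw$.
\item On real-valued functions in $L^2$, the kernel of $L_-=-\Delta+1+\phi_{Q^2}$ is spanned by $Q$, and the kernel of $L_+f=L_-f+2\phi_{Qf}Q$ is spanned by $\partial_1Q,\partial_2Q,\partial_3Q$. The first statement follows from $Q>0$, and the second is \cite[Theorem 4]{Lenz}.
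\end{enumerate}

Scaling, translating and boosting the solution $e^{it}Q$ produces a family of solitons. A multisoliton solution is one that approaches a sum of solitons as $t\to+\infty$. When the nonlinearity is local, solitons with distinct velocities interact exponentially weakly and travel along straight lines; see \cite{MM}. For \eqref{eq hartree}, the potential of each soliton has a Coulomb tail, which bends the paths of all the others.

\subsection{The $m$-body problem}
Fix $m\ge2$ and $\lambda_1,\dots,\lambda_m>0$, and put
\[
Q_j(y)=\frac{1}{\lambda_j^2}Q\Big(\frac{y}{\lambda_j}\Big),\qquad M_j=\int Q_j^2=\frac{\|Q\|_{L^2}^2}{\lambda_j}.
\]
With $\alpha_{jk}=\alpha_j-\alpha_k$, Newton's equations for point masses $M_j$ read
\begin{equation}\label{eq newton}
\dot\alpha_j=2\beta_j,\qquad \dot\beta_j=-\sum_{k\ne j}M_k\nabla G(\alpha_{jk})=-\sum_{k\neq j}\frac{\|Q\|_{L^2}^2}{4\pi\lambda_k}\frac{\alpha_{jk}}{|\alpha_{jk}|^3}.
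\end{equation}
We consider the solutions for which, as $t\to+\infty$,
\begin{equation}\label{eq orbit}
\alpha_j(t)=a_jt+b_jt^{2/3}+o(t^{2/3}),\qquad (a_j,b_j)\ne(a_k,b_k)\ \text{ for } j\ne k,
\end{equation}
with $a_j,b_j\in\R^3$. Such a solution is \textbf{hyperbolic} if the $a_j$ are distinct, \textbf{parabolic} if they all coincide, and \textbf{hyperbolic-parabolic} otherwise. Bodies that share the same $a_j$ form a cluster, inside which distances grow like $t^{2/3}$. For the final evolution of \eqref{eq newton} in general, see Marchal--Saari \cite{MS}. Solutions of the form \eqref{eq orbit} are constructed by Maderna--Venturelli \cite{MV}, Polimeni--Terracini \cite{PT} and Wu \cite{WuN}.

\subsection{The main result}
Krieger, Martel and Rapha\"el \cite{KMR} constructed two-soliton solutions of \eqref{eq hartree} with hyperbolic and parabolic trajectories. Wu \cite{Wu} treated any number of solitons and all three types of motion. Both papers require equal masses within each cluster. We prove Wu's theorem without this requirement.

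\begin{thm}\label{thm main}
Let $\lambda_1,\dots,\lambda_m>0$, let $(\alpha,\beta)$ be a solution of \eqref{eq newton} satisfying \eqref{eq orbit}, and let $\gamma_j$ be any real functions with
\begin{equation}\label{eq gamma}
\dot\gamma_j=-\frac1{\lambda_j^2}+|\beta_j|^2+\dot\beta_j\cdot\alpha_j+\sum_{k\ne j}M_kG(\alpha_{jk}).
\end{equation}
Then \eqref{eq hartree} has a solution $u\in C(\R;H^1)$ such that, as $t\to+\infty$,
\[
\bigg\|u(t,x)-\sum_{j=1}^m\frac1{\lambda_j^2}Q\Big(\frac{x-\alpha_j(t)}{\lambda_j}\Big)e^{-i\gamma_j(t)+i\beta_j(t)\cdot x}\bigg\|_{H^1}=O(t^{-1}).
\]
The $L^2$ norm of the same difference is $O(t^{-2})$.
\end{thm}

\begin{rmk}\

1. Theorem \ref{thm main} contains \cite[Theorem 1]{Wu}. The trajectories allowed there are $a_jt+O(\log t)$ with distinct $a_j$, and $a_jt+c_jb_jt^{2/3}+o(t^{\frac13+})$ with distinct $b_j$, where $c_j>0$ is constant on clusters. All of them satisfy \eqref{eq orbit}.

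2. To our knowledge, the case of unequal masses in a cluster is new even for $m=2$.
\end{rmk}

Let us describe where the simplification comes from. The proofs in \cite{KMR,Wu}, like their four-dimensional counterparts \cite{GSW,SW}, control the error $\eps$ by an energy in which the mass and the momentum of each soliton are localized by cutoff functions. Differentiating the cutoffs costs $Ct^{-1}\|\eps\|_{H^1}^2$, and this bound uses the equality of the masses in a cluster. To beat the constant $C$, one makes $\eps$ decay like a high power of $t$. This calls for approximate solutions of arbitrarily high order and for corrected trajectories, followed by modulation, a bootstrap and a compactness argument.

We replace the localized energy by a functional at the level of $L^2$. The only term of the linearized equation that changes the $L^2$ norm is concentrated near the solitons. For one soliton, we show that its effect is cancelled exactly by adding a localized quadratic form to $\|\eps\|_{L^2}^2$ (Lemma \ref{lem K}). The $L^2$ norm is the same in every moving frame and does not involve $\lambda_j$, so for $m$ solitons we simply add the $m$ corrections. No cutoff is differentiated, and the factor $t^{-1}$ improves to the integrable factor $t^{-4/3}$. Two explicit correctors then suffice, the parameters stay on the given trajectory, and the solution is found by contraction.

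Several ingredients come from earlier work. The expansion of the Coulomb kernel is that of \cite{KMR,Wu}, and a linear system of Euler type like \eqref{eq Z} also appears in \cite[Section 5]{Wu}. The last term of \eqref{eq gamma}, and the cancellations by spherical harmonics that it makes possible, appear in Wu's study of elliptic orbits \cite{WuE}. The splitting along the generalized kernel and the coercivity argument go back to Weinstein \cite{Wein}. Fixed point constructions from $t=+\infty$ are known for fast solitons of local equations \cite{LLT}. The conserved form itself is the classical analogue of the number of Bogoliubov quasiparticles; compare \cite{NNS,Der}. Our contribution is to observe that it is a localized perturbation of the $L^2$ norm, and to use this to glue solitons.

Section \ref{sec approx} builds the approximate solution. Section \ref{sec reduction} reduces Theorem \ref{thm main} to a linear a priori estimate, which is proved in Section \ref{sec estimate}.

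\section{The approximate solution}\label{sec approx}

We regard $L^2(\R^3;\mathbb{C})$ as a real Hilbert space, with inner product $(f,h)=\re\int f\bar h$ and norm $\|\cdot\|$. Operators and spans are real-linear unless stated otherwise, and the adjoint of multiplication by $i$ is $-i$. Let $\jp y=(1+|y|^2)^{1/2}$. We call an operator $S$ \textbf{localized} if $\jp y^kS$ and $\jp y^kS^*$ are bounded on $L^2$ for every $k\ge0$. Sums, products and adjoints of localized operators are localized.

The time $t$ is always large, and constants may depend on the $\lambda_j$ and on the trajectory. We write $f=O_{\Sw}(t^{-\kappa})$ if $t^\kappa f(t)$ is bounded in $\Sw$. By Cauchy--Schwarz,
\begin{equation}\label{eq basic}
\sup_x\int\Big(1+\frac1{|x-y|}\Big)|\rho(y)|\dd y\lesssim\|\jp y^2\rho\|.
\end{equation}
In particular, $\phi_\rho$ is bounded together with all its derivatives when $\rho\in\Sw$.

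\subsection{The linearized operator}
The linearization of \eqref{eq hartree} at the $j$-th soliton is $i\partial_tf=L_jf$, where
\[
L_j=L_j^-+B_j,\qquad L_j^-=-\Delta+\lambda_j^{-2}+\phi_{Q_j^2},\qquad B_jf=2\phi_{Q_j\re f}\,Q_j.
\]
Both parts are symmetric, $L_j^-$ is complex-linear, and $B_j$ is localized. Set
\[
e_{j,0}=iQ_j,\quad \tilde e_{j,0}=\tfrac{\lambda_j^2}{2}(2Q_j+y\cdot\nabla Q_j),\qquad e_{j,n}=\partial_nQ_j,\quad \tilde e_{j,n}=-\tfrac i2y_nQ_j\quad(n=1,2,3).
\]
By (Q2) and scaling, the four functions $e_{j,n}$ span $\ker L_j$. The equation of $Q_j$ gives
\[
L_j\tilde e_{j,n}=ie_{j,n}\qquad(0\le n\le3).
\]
Let $N_j$ be the span of these eight functions. We have $(e_{j,n},ie_{j,l})=0$, while the matrix $(\tilde e_{j,n},ie_{j,l})$ equals $\frac14M_j\operatorname{diag}(-\lambda_j^2,1,1,1)$. Hence the form $(f,ih)$ is nondegenerate on $N_j$, and the conditions
\[
\Pi_jf\in N_j,\qquad (f-\Pi_jf,ih)=0\quad\text{for all }h\in N_j
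\]
define a localized projection $\Pi_j$. Put $P_j=1-\Pi_j$. Since $L_jN_j\subset iN_j$, we have $(L_jP_jf,h)=0$ for $h\in N_j$. It follows that $P_j$ commutes with $iL_j$ and that $L_jP_j=P_j^*L_jP_j$. Thus
\[
A_j=L_jP_j+\Pi_j^*\Pi_j
\]
is symmetric, agrees with $L_j$ on $\ran P_j$, and differs from $L_j^-$ by a localized operator. In proofs that concern one soliton we drop the index $j$.

\begin{lem}\label{lem coercive}
We have $(A_jf,f)\gtrsim\|f\|_{H^1}^2$ for all $f\in H^1$.
\end{lem}

\begin{proof}
As $(Af,f)=(LPf,Pf)+\|\Pi f\|^2$, it suffices to show that $L$ is coercive on $H^1\cap\ran P$. The second variation in (Q1) shows that $L\ge0$ on $Q^\perp$, which contains $\ran P$. If coercivity fails, there are $f_k\in\ran P$ with $\|\nabla f_k\|^2+\lambda^{-2}\|f_k\|^2=1$, $(Lf_k,f_k)\to0$ and $f_k\rightharpoonup f\in\ran P$ in $H^1$. The quadratic form of $\phi_{Q^2}+B$ is weakly continuous on $H^1$, so it equals $-1$ at $f$. Hence $f\neq0$ and $(Lf,f)\le0$. Cauchy--Schwarz for the nonnegative form of $L$ on $Q^\perp$ now gives $Lf\in\R Q=\R L\tilde e_0$. Thus $f\in N\cap\ran P=\{0\}$, a contradiction.
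\end{proof}

\begin{lem}\label{lem resolvent}
Let $A=L_j^-+S$ with $S$ symmetric and localized, and assume $(Af,f)\gtrsim\|f\|_{H^1}^2$. Then $A+is:H^2\to L^2$ is invertible for every $s\in\R$. For each integer $k\ge0$, the function $w=(A+is)^{-1}f$ satisfies, uniformly in $s$,
\[
|s|\,\|\jp y^kw\|+\|\jp y^kw\|_{H^1}\lesssim_k\|\jp y^kf\|.
\]
\end{lem}

\begin{proof}
Since $(isw,w)=0$, the Lax--Milgram theorem gives a unique solution $w\in H^1$, with $\|w\|_{H^1}\lesssim\|f\|$. The equation shows that $w\in H^2$. Pairing it with $iw$ gives $s\|w\|^2=(f-Sw,iw)$, which settles $k=0$. For $k\ge1$, let $\theta=\jp y^k\jp{\delta y}^{-k}$ with $0<\delta<1$. Then
\[
(A+is)(\theta w)=\theta f-2\nabla\theta\cdot\nabla w-(\Delta\theta)w+S(\theta w)-\theta Sw.
\]
The right side has norm $\lesssim\|\jp y^kf\|+\|\jp y^{k-1}w\|_{H^1}$, uniformly in $\delta$. Apply the case $k=0$, let $\delta\to0$, and use induction.
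\end{proof}

\begin{lem}\label{lem inverse}
The operator $iL_j$ is a bijection of $\Sw\cap\ran P_j$. Its inverse $J_j$ preserves parity and exchanges real-valued and purely imaginary functions.
\end{lem}

\begin{proof}
Injectivity follows from Lemma \ref{lem coercive}. Given $f\in\Sw\cap\ran P$, let $w=A^{-1}(-if)$. Then $\|\Pi w\|^2=(Aw,\Pi w)=(f,i\Pi w)=0$, so $w\in\ran P$ and $iLw=f$. By Lemma \ref{lem resolvent}, $\jp y^kw\in H^1$ for all $k$, and elliptic regularity gives $w\in\Sw$. The last assertion holds because reflection and complex conjugation commute with $L$ and preserve $\ran P$.
\end{proof}

\subsection{Definition of the approximate solution}
Let $G_l(z,y)=\frac1{l!}(y\cdot\nabla)^lG(z)$ be the terms of the Taylor series of $G(z+y)$. In $y$, the function $G_l$ is a homogeneous harmonic polynomial of degree $l$. In $z$, it is homogeneous of degree $-l-1$. We split the field that the other bodies create near $\alpha_j$ into an affine part and a tidal part:
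\[
\ell_j(t,y)=\sum_{k\ne j}M_k\sum_{l=0}^1G_l(\alpha_{jk},y),\qquad U_j(t,y)=\sum_{k\ne j}M_k\sum_{l=2}^5G_l(\alpha_{jk},y).
\]
The affine part is absorbed by the moving frame. Indeed, define the unitary operators
\[
g_jf(x)=e^{-i\gamma_j+i\beta_j\cdot x}f(x-\alpha_j).
\]
Then \eqref{eq newton} and \eqref{eq gamma} give
\begin{equation}\label{eq frame}
(i\partial_t+\Delta)g_jf=g_j\big(i\partial_t+\Delta-\lambda_j^{-2}+\ell_j\big)f.
\end{equation}

By \eqref{eq orbit}, $|\alpha_{jk}|\gtrsim t^{2/3}$. Therefore $\ddot\alpha_j=O(t^{-4/3})$ and $\dot\alpha_j=a_j+O(t^{-1/3})$. In particular $\beta_j$ is bounded, so $g_j$ is uniformly bounded on each Sobolev space. We also obtain $t|\dot\alpha_{jk}|+t^2|\ddot\alpha_{jk}|\lesssim|\alpha_{jk}|$, whether or not $a_j=a_k$. Consequently, in the sense of coefficients of polynomials,
\begin{equation}\label{eq coeff}
\partial_t^rG_l(\alpha_{jk},\cdot)=O\big(t^{-\frac23(l+1)-r}\big)\quad(r=0,1,2),\qquad t^2G_2(\alpha_{jk},\cdot)\ \text{ converges}.
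\end{equation}
The limit is $G_2(b_j-b_k,\cdot)$ if $a_j=a_k$, and $0$ otherwise. The type of the motion plays no further role.

Elements of $N_j$ involve only spherical harmonics of degree $0$ and $1$, while $U_j$ involves only degrees $2$ to $5$. Thus $iU_jQ_j\in\ran P_j$. By Lemma \ref{lem inverse}, we may define real-valued functions $p_j,q_j$ by
\[
p_j=-J_j(iU_jQ_j),\qquad iq_j=-J_j\partial_tp_j.
\]
The approximate solution is
\[
R=\sum_{j=1}^mg_jV_j,\qquad V_j=Q_j+W_j,\qquad W_j=p_j+iq_j.
\]
Since $L_jp_j=-U_jQ_j$ and $L_j(iq_j)=i\partial_tp_j$, and since $p_j\in\ran P_j$, we have
\begin{equation}\label{eq W}
i\partial_tW_j-L_jW_j-U_jQ_j=-\partial_tq_j,\qquad \int Q_jp_j=0,\qquad\int yQ_jp_j=0.
\end{equation}
The functions $p_j,q_j$ take values in a fixed finite-dimensional subspace of $\Sw$, so \eqref{eq coeff} yields
\begin{equation}\label{eq sizes}
p_j=O_\Sw(t^{-2}),\quad q_j=O_\Sw(t^{-3}),\quad\partial_tq_j=O_\Sw(t^{-4}),\quad t^2p_j\ \text{ converges in }\Sw.
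\end{equation}
The odd parts of $U_j$, $p_j$ and $\partial_tq_j$ come from $l=3,5$, so they obey bounds that are better by a factor $t^{-2/3}$.

\subsection{Accuracy of the approximate solution}
All long range interactions will be estimated by the following multipole expansion.

\begin{lem}\label{lem multipole}
For each integer $n\ge0$, and all $|z|\ge1$ and $y\in\R^3$,
\[
\bigg|\phi_\rho(z+y)-\sum_{0\le l<n}\int G_l(z,y-y')\rho(y')\dd y'\bigg|\lesssim_n\frac{\jp y^{n+1}}{|z|^{n+1}}\,\|\jp{\cdot}^{n+3}\rho\|.
\]
\end{lem}

\begin{proof}
We have
\[
\Big|G(z+w)-\sum_{0\le l<n}G_l(z,w)\Big|\lesssim_n\frac{\jp w^{n+1}}{|z|^{n+1}}\Big(1+\frac1{|z+w|}\Big).
\]
For $|w|\le|z|/2$ this is Taylor's formula. For $|w|>|z|/2$ each term on the left satisfies the bound separately. Take $w=y-y'$, and use $\jp w\lesssim\jp y\jp{y'}$ and \eqref{eq basic}.
\end{proof}

Define the real function $\Phi_j(t,y)$ by
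\begin{equation}\label{eq Phi def}
\phi_{|R|^2}(y+\alpha_j)=\phi_{|V_j|^2}+\ell_j+\Phi_j.
\end{equation}

\begin{lem}\label{lem Phi}
We have $\Phi_j=U_j+c_j(t)+O(t^{-14/3}\jp y^7)$, where $c_j(t)=O(t^{-4})$ is real.
\end{lem}

\begin{proof}
The $V_k$ are bounded in $\Sw$, so by \eqref{eq basic} the cross terms in $|R|^2$ contribute less than any power of $t$, uniformly in $y$. It remains to expand $\phi_{|V_k|^2}(y+\alpha_{jk})$ for $k\ne j$. We apply Lemma \ref{lem multipole} to the three terms of $|V_k|^2=Q_k^2+2Q_kp_k+|W_k|^2$, with $n=6$, $3$ and $0$ respectively. Each remainder is $O(t^{-14/3}\jp y^7)$.

For the first term, the mean value property gives $\int G_l(z,y-y')Q_k^2(y')\dd y'=M_kG_l(z,y)$. These contributions add up to $\ell_j+U_j$. For the second term, the vanishing moments in \eqref{eq W} leave only the constant $2\int G_2(\alpha_{jk},y')Q_kp_k\dd y'=O(t^{-4})$.
\end{proof}

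We measure a source term $F$ at time $t$ by
\[
|F|_t=\|\nabla F(t)\|+t\|F(t)\|+t^2\sum_{j,n}|(F(t),g_je_{j,n})|.
\]
The last components carry the larger weight because they drive the masses and momenta of the solitons, and are integrated a second time in the phases and positions.

\begin{prop}\label{prop accuracy}
The error $\Psi=i\partial_tR+\Delta R-\phi_{|R|^2}R$ satisfies $|\Psi|_t\lesssim t^{-8/3}$.
\end{prop}

\begin{proof}
By \eqref{eq frame}, \eqref{eq Phi def} and \eqref{eq W}, we have $\Psi=\sum_jg_j\Psi_j$ with
\begin{align*}
\Psi_j&=\big(i\partial_t+\Delta-\lambda_j^{-2}-\phi_{|V_j|^2}-\Phi_j\big)V_j\\
&=-\partial_tq_j-(\Phi_j-U_j)Q_j-(\Phi_j+2\phi_{Q_jp_j})W_j-\phi_{|W_j|^2}V_j.
\end{align*}
By Lemma \ref{lem Phi} and \eqref{eq sizes}, this agrees up to $O(t^{-14/3})$ in $L^2$ with
\[
-\partial_tq_j-(c_j+\phi_{p_j^2})Q_j-(U_j+2\phi_{Q_jp_j})p_j.
\]
The latter function is real. Its odd part is $O_\Sw(t^{-14/3})$, and its even part $E_j$ is $O_\Sw(t^{-4})$. In particular $\|\Psi\|\lesssim t^{-4}$. Being real and even, $E_j$ is orthogonal to every $e_{j,n}$. For $k\ne j$, the pairing $(g_kE_k,g_je_{j,n})$ decays faster than any power of $t$. Hence $(\Psi,g_je_{j,n})=O(t^{-14/3})$.

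Finally, \eqref{eq Phi def} shows that $\Phi_j$ and all its space derivatives are $O(\jp y)$. Thus $\Psi_j=O_\Sw(1)$, and $\|\nabla\Psi\|\lesssim\|\Psi\|^{3/4}\|\Psi\|_{H^4}^{1/4}\lesssim t^{-3}$.
\end{proof}

\section{Reduction of the problem}\label{sec reduction}

The function $u=R+\eps$ solves \eqref{eq hartree} if and only if $D\eps=\cN(\eps)-\Psi$, where
\begin{align*}
D\eps&=i\partial_t\eps+\Delta\eps-\phi_{|R|^2}\eps-2\phi_{\re(\bar R\eps)}R,\\
\cN(\eps)&=2\phi_{\re(\bar R\eps)}\eps+\phi_{|\eps|^2}R+\phi_{|\eps|^2}\eps.
\end{align*}
Here $D$ acts in the sense of distributions. Its last two terms are bounded operators on $H^1$ and on $H^2$, continuous in $t$. So the Cauchy problem for $D\eps=F$ is well-posed in these spaces, in both time directions.

For a function $\eps(t,x)$, we write
\[
\eps_j=g_j^{-1}\eps,\qquad\mu_{j,n}=(\eps_j,ie_{j,n}),\qquad\xi_{j,n}=(\eps_j,i\tilde e_{j,n}),\qquad\nu(t)=\|\eps(t)\|+t|\mu(t)|.
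\]
The vectors $\mu,\xi\in\R^{4m}$ are linear coordinates for $(\Pi_j\eps_j)_{j}$. The first records the variations of the masses and momenta, and the second those of the phases and positions.

Given $\sigma>2$ and a large $T$, let $X$ and $Y$ be the Banach spaces of functions in $C([T,\infty);H^1)$ with finite norms
\[
\|\eps\|_X=\sup_{t\ge T}t^\sigma\big(\nu(t)+t^{-1}\|\nabla\eps(t)\|\big),\qquad\|F\|_Y=\sup_{t\ge T}t^\sigma|F|_t,
\]
where elements of $Y$ are also required to satisfy $t^\sigma|F|_t\to0$ as $t\to\infty$. Because of this requirement, the functions that vanish for large $t$ are dense in $Y$.

\subsection{A right inverse}
The first step reduces the theorem to a linear statement.

\begin{prop}\label{prop inverse}
For some $\sigma\in(2,\frac83)$ and some $T$, there is a bounded linear map $\mathcal{I}:Y\to X$ such that $D\mathcal{I}F=F$ for all $F\in Y$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm main} from Proposition \ref{prop inverse}]
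Hardy's inequality gives
\[
\|\phi_{f_1\bar f_2}\|_{L^\infty}\lesssim\|f_1\|\|\nabla f_2\|,\qquad\|\nabla\phi_{f_1\bar f_2}\|_{L^\infty}\lesssim\|\nabla f_1\|\|\nabla f_2\|,\qquad\|\phi_\rho f_3\|\lesssim\|\rho\|_{L^1}\|\nabla f_3\|.
\]
Thus $\phi_{\re(f_1\bar f_2)}f_3$ is bounded in $L^2$ by the $L^2$ norms of any two of its entries times the $H^1$ norm of the third. It is bounded in $H^1$ by the product of the three $H^1$ norms.

Let $\|\eps\|_X,\|\eps'\|_X\le\delta\le1$. Then $\cN(\eps)-\cN(\eps')$ is a sum of such expressions in which one entry is $\eps-\eps'$, another is $\eps$ or $\eps'$, and the third is bounded in $H^1$. Therefore
\[
|\cN(\eps)-\cN(\eps')|_t\lesssim\delta\,t^{2-2\sigma}\|\eps-\eps'\|_X.
\]
Since $\sigma>2$, the map $\cN$ sends the closed $\delta$-ball of $X$ into $Y$, with Lipschitz constant $O(\delta)$. Fix $\delta$ so that $\mathcal{I}\cN$ has Lipschitz constant at most $\frac12$ on this ball.

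Let $\zeta(t)\in[0,1]$ be continuous, equal to $0$ for $t\le T_1$ and to $1$ for $t\ge T_1+1$. Proposition \ref{prop accuracy} gives $\zeta\Psi\in Y$ and $\|\zeta\Psi\|_Y\lesssim T_1^{\sigma-8/3}$. For $T_1$ large, $\eps\mapsto\mathcal{I}(\cN(\eps)-\zeta\Psi)$ is therefore a contraction of the ball into itself. If $\eps$ is its fixed point, then $u=R+\eps$ solves \eqref{eq hartree} for $t\ge T_1+1$, and this solution extends to all of $\R$. Finally,
\[
u-\sum_jg_jQ_j=\sum_jg_jW_j+\eps
\]
is $O(t^{-2}+t^{-\sigma})$ in $L^2$ and $O(t^{-2}+t^{1-\sigma})$ in $H^1$.
\end{proof}

\subsection{An a priori estimate}
In a cluster, the linearized $m$-body problem may have solutions that decay faster than $t^{-\sigma}$. For this reason we do not define $\mathcal{I}$ by integrating from $t=+\infty$. Instead we prove an estimate on a subspace of finite codimension, and conclude by a standard argument from Fredholm theory.

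\begin{prop}\label{prop apriori}
For some $\sigma\in(2,\frac83)$ and some $T$, the following holds. If $\eps\in X$, $D\eps\in Y$ and $\mu(T)=\xi(T)=0$, then $\|\eps\|_X\lesssim\|D\eps\|_Y$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop inverse} from Proposition \ref{prop apriori}]
The space $\cE=\{\eps\in X:D\eps\in Y\}$ is complete in the graph norm. The conditions $\mu(T)=\xi(T)=0$ define a closed subspace $\cE_0$ of finite codimension. By Proposition \ref{prop apriori}, $D$ maps $\cE_0$ isomorphically onto a closed subspace of $Y$. Then $D\cE$ is closed as well, being the sum of $D\cE_0$ and a finite-dimensional space.

Moreover, $D\cE$ contains every $F\in Y$ that vanishes for large $t$: solve $D\eps=F$ backward with zero data at a large time. These $F$ are dense, so $D\cE=Y$. Hence $Y=D\cE_0\oplus Y_1$ with $\dim Y_1<\infty$. Define $\mathcal{I}$ as $(D|_{\cE_0})^{-1}$ on $D\cE_0$, and on $Y_1$ by choosing preimages of a basis.
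\end{proof}

\section{Estimates of the linearized flow}\label{sec estimate}

It remains to prove Proposition \ref{prop apriori}. Throughout this section $D\eps=F$, with $\eps$ and $F$ continuous in $H^1$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $t\to\infty$, uniformly in $\eps$ and $F$. We compute time derivatives as if $\eps$ and $F$ were continuous in $H^2$. The resulting scalar identities are continuous with respect to $(\eps,F)\in H^1\times H^1$, so they extend to the general case by approximating the data and the source.

We first write the equation in the frame of each soliton. With $\alpha_{jj}=0$, set
\[
h_j=2\sum_{k=1}^m\phi_{\re(\bar V_k\eps_k)}(\cdot+\alpha_{jk})\,V_j-B_j\eps_j,
\]
so that
\begin{equation}\label{eq h}
2\phi_{\re(\bar R\eps)}R=\sum_jg_j(B_j\eps_j+h_j).
\end{equation}
Then \eqref{eq frame} and \eqref{eq Phi def} give
\begin{equation}\label{eq eps j}
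i\partial_t\eps_j=L_j\eps_j+r_j+g_j^{-1}F,
\end{equation}
where
\begin{equation}\label{eq r}
r_j=h_j+\big(\phi_{|V_j|^2-Q_j^2}+\Phi_j\big)\eps_j+\sum_{k\ne j}g_j^{-1}g_k(B_k\eps_k+h_k).
\end{equation}
We will pair $r_j$ only with rapidly decaying functions, so we measure it in the norm $\|f\|_*=\|\jp y^{-7}f\|$.

\begin{lem}\label{lem r}
We have $\|h_j\|+\|r_j\|_*\lesssim t^{-4/3}\nu$. Moreover, there are $\psi_{j,n,k}\in L^2$, independent of $t$ and $\eps$, such that
\[
t^2(r_j,e_{j,n})=\sum_k(\eps_k,\psi_{j,n,k})+o(1)\nu.
\]
\end{lem}

\begin{proof}
Call an expression \emph{tidal} in a given norm if it equals $t^{-2}\sum_kC_k\eps_k$ up to an error of norm $o(1)t^{-2}\nu$, where the operators $C_k$ are independent of $t$ and bounded from $L^2$ to that norm. We claim that, for some real number $\kappa_j=O(t^{-4/3}\nu)$,
\[
h_j-\kappa_jQ_j\ \text{ is tidal in }\|\cdot\|,\qquad r_j-h_j\ \text{ is tidal in }\|\cdot\|_*.
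\]
This implies the lemma, because $(Q_j,e_{j,n})=0$.

The term $k=j$ of $h_j$, together with $-B_j\eps_j$, equals
\[
2\phi_{p_j\re\eps_j}Q_j+2\phi_{Q_j\re\eps_j}p_j+O(t^{-3}\|\eps\|),
\]
which is tidal by \eqref{eq sizes}. In a term with $k\ne j$, Lemma \ref{lem multipole} with $n=0$ lets us replace $V_k,V_j$ by $Q_k,Q_j$ at the cost of $O(t^{-8/3}\|\eps\|)$. Put $\rho=Q_k\re\eps_k$ and $z=\alpha_{jk}$. The same lemma with $n=3$ gives
\begin{align*}
\phi_\rho(z+y)={}&\Big[G(z)\int\rho-\nabla G(z)\cdot\int y'\rho\Big]+y\cdot\nabla G(z)\int\rho\\
&+\int G_2(z,y-y')\rho(y')\dd y'+O\big(t^{-8/3}\jp y^4\|\eps\|\big).
\end{align*}
Here $|\int\rho|=|\mu_{k,0}|\le\nu/t$. So the bracket is a real constant of size $O(t^{-4/3}\nu)$, and it contributes to $\kappa_j$. The next term is $O(t^{-7/3}|y|\nu)$. The term with $G_2$, once multiplied by $Q_j$, is tidal by \eqref{eq coeff}. This proves the claim for $h_j$.

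By Lemma \ref{lem Phi} and \eqref{eq sizes}, the potential in \eqref{eq r} equals
\[
2\phi_{Q_jp_j}+\sum_{k\ne j}M_kG_2(\alpha_{jk},y)+O(t^{-8/3}\jp y^7),
\]
so its product with $\eps_j$ is tidal in $\|\cdot\|_*$. Finally, $|B_k\eps_k+h_k|\lesssim\|\eps\||V_k|$ pointwise by \eqref{eq basic}. Hence the $k$-th term of the last sum in \eqref{eq r} has $\|\cdot\|_*$ norm $\lesssim|\alpha_{jk}|^{-7}\|\eps\|\lesssim t^{-14/3}\nu$.
\end{proof}

We separate $\eps$ into a finite-dimensional part and a remainder:
\[
Z=(\xi,t\mu)\in\R^{8m},\qquad\eta=\eps-\sum_jg_j\Pi_j\eps_j.
\]
Since $(\xi,\mu)$ are coordinates for $(\Pi_j\eps_j)_j$,
\begin{equation}\label{eq nu}
\nu\lesssim|Z|+\|\eta\|\lesssim\nu.
\end{equation}

\subsection{Control of the finite-dimensional part}

\begin{prop}\label{prop Z}
There is a constant matrix $\Xi$, depending only on the $\lambda_j$ and the trajectory, such that
\begin{equation}\label{eq Z}
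|t\dot Z-\Xi Z|\lesssim\|\eta\|+|F|_t+o(1)\nu.
\end{equation}
\end{prop}

\begin{proof}
Pairing \eqref{eq eps j} with $\tilde e_{j,n}$ and with $e_{j,n}$, we get
\[
\dot\xi_{j,n}=-\mu_{j,n}-(r_j+g_j^{-1}F,\tilde e_{j,n}),\qquad\dot\mu_{j,n}=-(r_j+g_j^{-1}F,e_{j,n}).
\]
By Lemma \ref{lem r}, up to errors $O(|F|_t)+o(1)\nu$, these equations read
\[
t\dot\xi_{j,n}=-t\mu_{j,n},\qquad t\ddt(t\mu_{j,n})=t\mu_{j,n}-\sum_k(\eps_k,\psi_{j,n,k}).
\]
For fixed $f,\psi\in L^2$ and $l\ne k$ we have $(g_lf,g_k\psi)\to0$. As $\Pi_l$ has finite rank, it follows that
\[
(\eps_k,\psi)=(\Pi_k\eps_k,\psi)+O(\|\eta\|)+o(1)\nu.
\]
The first term on the right is a fixed linear function of $\xi$, plus $O(|\mu|)=O(\nu/t)$.
\end{proof}

We will not need to know the entries of $\Xi$.

\subsection{Control of the remainder}
The next lemma provides the conserved form announced in the introduction.

\begin{lem}\label{lem K}
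For each $j$ there is a symmetric localized operator $K_j$ such that
\begin{enumerate}[label=(\arabic*)]
\item $((1+K_j)f,f)\gtrsim\|P_jf\|^2$ for all $f\in L^2$;
\item $((1+K_j)f,iL_jf)=0$ for all $f\in H^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A^0=\frac12(A-iAi)$ be the complex-linear part of $A=A_j$. The operator $A-A^0$ is localized, and $2(A^0f,f)=(Af,f)+(Aif,if)$. So Lemma \ref{lem resolvent} applies to both
\[
\Gamma_s=(A+is)^{-1}\quad\text{and}\quad\Gamma_s^0=(A^0+is)^{-1}.
\]
The resolvent identity
\begin{equation}\label{eq resolvent}
\Gamma_s-\Gamma_s^0=\Gamma_s^0(A^0-A)\Gamma_s
\end{equation}
then shows that $\jp y^k(\Gamma_s-\Gamma_s^0)$ has operator norm $O(\jp s^{-2})$ for every $k$. Taking adjoints changes $s$ to $-s$. Hence
\[
S=\frac1\pi\int_\R(\Gamma_s-\Gamma_s^0)\dd s
\]
is symmetric and localized.

The operator $A^0$ is complex-linear, self-adjoint and positive. Since $\int_\R\frac{a}{a^2+s^2}\dd s=\pi$ for $a>0$, the spectral theorem gives $\frac1\pi\int_\R(\Gamma_s^0f,f)\dd s=\|f\|^2$. Also $(\Gamma_sf,f)=(A\Gamma_sf,\Gamma_sf)$, and likewise for $A^0$. After polarization, we obtain
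\begin{equation}\label{eq forms}
\|f\|^2=\frac1\pi\int_\R(A^0\Gamma^0_sf,\Gamma^0_sf)\dd s,\qquad((1+S)f,h)=\frac1\pi\int_\R(A\Gamma_sf,\Gamma_sh)\dd s.
\end{equation}
By \eqref{eq resolvent}, $\|\Gamma_s^0f\|_{H^1}\lesssim\|\Gamma_sf\|_{H^1}$ uniformly in $s$. So \eqref{eq forms} and Lemma \ref{lem coercive} imply
\begin{equation}\label{eq S1}
((1+S)f,f)\gtrsim\|f\|^2.
\end{equation}
Next let $f\in H^2$ and $w=\Gamma_s(if)$, so that $Aw+isw=if$. Then $\Gamma_sAf=f-sw=-iAw$. Therefore $(A\Gamma_s(if),\Gamma_sAf)=(Aw,-iAw)=0$ for every $s$, and \eqref{eq forms} gives
\begin{equation}\label{eq S2}
((1+S)if,Af)=0.
\end{equation}

Define $K$ by $1+K=(iP)^*(1+S)(iP)$. It is symmetric, and it is localized because $S$ and $1-P$ are. Property (1) follows from \eqref{eq S1}. Since $iP(iLf)=-LPf=-APf$, property (2) is \eqref{eq S2} applied to $Pf$.
\end{proof}

For $m$ solitons we use the functional
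\[
\cG(t)=\|\eps\|^2+\sum_{j=1}^m(K_j\eps_j,\eps_j).
\]

\begin{prop}\label{prop G}
We have
\[
\|\eta\|^2\lesssim|\cG|+o(1)\nu^2\qquad\text{and}\qquad|\dot\cG|\lesssim t^{-4/3}\nu^2+\|F\|\nu.
\]
\end{prop}

\begin{proof}
Let $\chi$ be the indicator function of the ball $|y|<\frac12\min_{j\ne k}|\alpha_{jk}|$. The translates of this ball by the $\alpha_j$ are disjoint. Let $\Omega$ be the complement of their union. For a localized operator $S$, both $(1-\chi)S$ and $S(1-\chi)$ have norm $o(1)$. Hence
\begin{align*}
\cG&=\|\mathbf 1_\Omega\eps\|^2+\sum_j\big((1+K_j)\chi\eps_j,\chi\eps_j\big)+o(1)\|\eps\|^2,\\
\eta&=\mathbf 1_\Omega\eps+\sum_jg_jP_j(\chi\eps_j)+o(1)\|\eps\|\quad\text{in }L^2.
\end{align*}
The first inequality now follows from Lemma \ref{lem K}(1).

For the second, the equation $D\eps=F$ and \eqref{eq h} give
\[
\frac12\ddt\|\eps\|^2=-\sum_j(\eps_j,iB_j\eps_j+ih_j)-(\eps,iF),
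\]
while \eqref{eq eps j} gives
\[
\frac12\ddt(K_j\eps_j,\eps_j)=-\big(K_j\eps_j,\,iL_j\eps_j+ir_j+ig_j^{-1}F\big).
\]
Since $(\eps_j,iL_j^-\eps_j)=0$, Lemma \ref{lem K}(2) says that $(\eps_j,iB_j\eps_j)+(K_j\eps_j,iL_j\eps_j)=0$. We are left with
\[
\frac12\dot\cG=-(\eps,iF)-\sum_j\Big[(\eps_j,ih_j)+\big(K_j\eps_j,\,ir_j+ig_j^{-1}F\big)\Big].
\]
We conclude by Lemma \ref{lem r} and the bound $\|\jp y^7K_j\eps_j\|\lesssim\|\eps\|$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{prop apriori}]
Choose $\sigma\in(2,\frac83)$ so that $\Xi+\sigma$ has no eigenvalue on the imaginary axis. This excludes only finitely many values. Write $[f]=\sup_{t\ge T}t^\sigma|f(t)|$, with the $L^2$ norm in the case of $\eta$. Since $\eps\in X$, the quantities $[\nu]$, $[Z]$ and $[\eta]$ are finite. Below, the implicit constants do not depend on $T$, and $\delta_T$ denotes a quantity independent of $\eps$ that tends to $0$ as $T\to\infty$.

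We have $\cG(t)\to0$ and $\|F(t)\|\le t^{-\sigma-1}\|F\|_Y$. Integrating the bound for $\dot\cG$ from $t$ to $\infty$, we deduce from Proposition \ref{prop G} that
\begin{equation}\label{eq eta final}
[\eta]^2\lesssim\delta_T[\nu]^2+[\nu]\|F\|_Y.
\end{equation}

In the variable $\tau=\log t$, the function $\tilde Z=t^\sigma Z$ is bounded, vanishes at $\tau=\log T$, and solves
\[
\partial_\tau\tilde Z=(\Xi+\sigma)\tilde Z+t^\sigma(t\dot Z-\Xi Z).
\]
Apply Duhamel's formula forward from $\log T$ on the stable subspace of $\Xi+\sigma$, and backward from $+\infty$ on the unstable subspace. Both kernels decay exponentially, so Proposition \ref{prop Z} gives
\begin{equation}\label{eq Z final}
[Z]\lesssim[\eta]+\|F\|_Y+\delta_T[\nu].
\end{equation}
Combining \eqref{eq nu}, \eqref{eq eta final} and \eqref{eq Z final}, we obtain
\[
[\nu]\lesssim\delta_T[\nu]+[\nu]^{1/2}\|F\|_Y^{1/2}+\|F\|_Y.
\]
For $T$ large, this yields $[\nu]\lesssim\|F\|_Y$.

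It remains to estimate the gradient. Differentiating $D\eps=F$ in space, we get
\[
\big(i\partial_t+\Delta-\phi_{|R|^2}\big)\nabla\eps=\eps\nabla\phi_{|R|^2}+2\nabla\big(\phi_{\re(\bar R\eps)}R\big)+\nabla F.
\]
The Hardy and Sobolev inequalities give $\|\phi_{\re(\bar R\eps)}\|_{L^\infty}\lesssim\|\eps\|$ and $\|\nabla\phi_{\re(\bar R\eps)}\|\lesssim\|R\eps\|_{L^{6/5}}\lesssim\|\eps\|$. So the right side has norm $\lesssim\|\eps\|+\|\nabla F\|\lesssim t^{-\sigma}\|F\|_Y$. The potential on the left is real, and $\|\nabla\eps(t)\|\to0$. The $L^2$ estimate from $t$ to $\infty$ therefore gives $\|\nabla\eps(t)\|\lesssim t^{1-\sigma}\|F\|_Y$. Altogether $\|\eps\|_X\lesssim\|F\|_Y$.
\end{proof}

By the reductions of Section \ref{sec reduction}, this completes the proof of Theorem \ref{thm main}.

\end{document}
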